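\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem*{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]
\theoremstyle{definition}
\newtheorem{Ass}{Assumption}
\newtheorem*{Conv}{Convention}

\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfB}{\mathsf{B}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\sfF}{\mathsf{F}}
\newcommand{\sfU}{\mathsf{U}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\de}{\partial}
\newcommand{\LM}{\mathrm{L}M}
\newcommand{\ImbfM}{\mathrm{Imb}_f(S^1,M)}
\newcommand{\eV}{e^{\ii V/\hslash}}
\newcommand{\pair}[2]{\left\langle #1\,,\,#2\right\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ad}{ad}
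\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Loop observables for $BF$ theories]
{Loop observables for $BF$ theories in any dimension from one transport
equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the generalized Wilson loops of Cattaneo,
Cotta-Ramusino and Rossi are Batalin--Vilkovisky observables with values in the
cohomology of the space of framed imbeddings of a circle. A single argument
covers odd and even dimensions and all their interactions. The two superfields
are combined into one flat superconnection, and the differential equation of
its parallel transport is integrated once.
\end{abstract}
\maketitle

\section{Introduction}
Wilson loops produce knot invariants in Chern--Simons theory \cite{W} and in
three-dimensional $BF$ theory \cite{CCM}.

Cattaneo, Cotta-Ramusino and Rossi \cite{CCR} found their analogues for $BF$
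theory in any dimension. Their main result says that these functionals are
closed under the quantum Batalin--Vilkovisky (BV) operator up to exact forms on
the space of framed imbeddings, and conversely. It comes in three versions: for
odd dimensions, for even dimensions, and for higher interactions
\cite[Theorems 2, 3 and 4]{CCR}.

The detailed proofs are in \cite{CR}. They differentiate the iterated integrals
by the Stokes theorem on simplices and match the contributions of the faces.
Odd and even dimensions are treated separately.

In this paper all three versions are deduced from one identity for parallel
transport, Lemma~\ref{lem-transport}, whose proof takes a few lines. No faces
of simplices occur. In even dimensions the superfields $\sfA$ and $\sfB$ have
opposite parities, and we restore the parity by an odd element $\theta$ with
$\theta^2=1$. The relation between the coupling constants then expresses the
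flatness of a superconnection, and the odd part of the Wilson loop is the trace
natural to the enlarged algebra.

The ingredients have a history. Lemma~\ref{lem-transport} is a form of a
standard fact about flat superconnections that goes back to Chen \cite{Ch};
Igusa \cite{I} develops it starting from the transport equation. Closedness of
the generalized Wilson loop of an odd form appears in
\cite[Section~4]{CFP} and \cite[Proposition~6.2]{AZ}, which, with \cite{CR},
are the closest earlier works. The element $\theta$ and its trace are Quillen's
device for the odd Chern character \cite{Q}, and a related doubling underlies
the even-dimensional Chern--Simons actions of \cite{KW}. Our contribution is to
use these ideas to reduce all the theorems above to one computation. We do not
rely on any result of the papers just quoted.

The BV Laplacian is handled in \cite{CCR} by formal rules and by a point
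splitting along the framing, taken from \cite{CCM}. We put the splitting into a
smoothed Laplacian (compare \cite{Co}), so that this step is a proof as well. A
reader content with the formal rules needs only Remark~\ref{rem-formal} from
subsection~\ref{ssec-lap}, together with the statement of Lemma~\ref{lem-BV}.

\section{$BF$ theories in the BV formalism}
\subsection{Superfields and the BV action}
\begin{Ass}
$M$ is a closed oriented manifold of dimension $n\ge2$, the principal bundle is
trivial, and its Lie algebra $\frg$ has a nondegenerate invariant symmetric
form $\pair{\ }{\ }$. We fix a connection $A_0$ and a finite-dimensional
representation $\rho$.
\end{Ass}
In \cite{CCR} the connection $A_0$ is also flat and acyclic. We will not need
this.

Fields, ghosts and antifields are the components of two $\frg$-valued
inhomogeneous forms, $\sfA=A_0+\sfa$ and $\sfB$. Their total degrees (form
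degree plus ghost number) are $1$ and $n-2$. A \emph{functional} is a formal
power series in $\sfa$ and $\sfB$ whose Taylor coefficients are continuous for
the $C^\infty$ topology. It may take values in the forms on a manifold.

\begin{Conv}
All signs follow the Koszul rule for the total degree. A derivation $\de$ of
the algebra of functionals is specified by $\de\sfa$ and $\de\sfB$. It commutes
with pullbacks and graded commutes with $\dd$. Under $\int_M$, forms are
written to the left of functionals, so
$\de\int_M=(-1)^{n|\de|}\int_M\de$.
\end{Conv}
These are the dot products and the shifted operators of \cite{CCR}. The shift
multiplies an operator by $(-1)^p$ on $p$-forms, which does not affect being
closed or exact.

The gradients of an even local functional $G$ are defined by
\begin{equation}\label{grad}
\de G=(-1)^{n|\de|}\int_M\pair{\de\sfa}{G_\sfa}+\pair{\de\sfB}{G_\sfB}
\end{equation}
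for all derivations $\de$. The BV bracket makes the two superfields conjugate
\cite{AKSZ}: with the normalization of \cite{CCR}, $(G,\ )$ is the odd
derivation
\[
(G,\sfa)=(-1)^nG_\sfB,\qquad (G,\sfB)=(-1)^nG_\sfa .
\]
The BV action is $S=\int_M\pair{\sfB}{\sfF_\sfA}$, where
$\sfF_\sfA=\dd\sfA+\frac12[\sfA,\sfA]$, and we set $\delta=(S,\ )$. Clearly
$S_\sfB=\sfF_\sfA$, and an integration by parts gives $S_\sfa=\dd_\sfA\sfB$.

\subsection{The interactions}
Each observable is built from an interaction $V=\int_ML(\sfB)$ and an insertion
$\sff$.

\begin{Ass}\label{ass-cases}
One of the following holds.
\begin{enumerate}
\item[(a)] The dimension $n$ is odd, $\kappa$ is a number, and
\[
L=\frac{\kappa^2}6\pair{\sfB}{[\sfB,\sfB]},\qquad \sff=\kappa\,\sfB .
\]
\item[(b)] $\frg$ is an associative algebra with a trace,
$\pair xy=\Tr(xy)$, and $\rho$ respects the product. We are given a series
$\lambda(x)=\sum_{s\ge1}\lambda_sx^s$, which is odd if $n$ is odd. Writing
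$\lambda(x)^2=\sum_r\mu_rx^r$, we set
\[
L=\sum_r\frac{\mu_r}{r+1}\Tr\sfB^{r+1},\qquad \sff=\lambda(\sfB).
\]
\end{enumerate}
\end{Ass}
Case (a) is the setting of Theorem~2 in \cite{CCR}. Comparing coefficients, one
sees that (b) is exactly the hypothesis of their Theorem~4. Their Theorem~3 is
case (b) with $n$ even and $\lambda(x)=\kappa x$.

In both cases $V$ is even and $\sff$ has the parity of $n$. The gradient
$V_\sfB$ is $\frac{\kappa^2}2[\sfB,\sfB]$ in (a) and $\sum_r\mu_r\sfB^r$ in
(b). Thus
\begin{equation}\label{square}
\rho(V_\sfB)=\rho(\sff)^2 .
\end{equation}
Since $L$ is invariant, $\delta L=(-1)^n\dd_\sfA L=(-1)^n\dd L$. Integrating
over $M$ we get
\begin{equation}\label{deltaV}
\delta V=0 .
\end{equation}
Finally, the derivation $Q=(S+V,\ )$ is given by
\begin{equation}\label{Q}
(-1)^nQ\sfA=\sfF_\sfA+V_\sfB,\qquad (-1)^nQ\sfB=\dd_\sfA\sfB .
\end{equation}

\subsection{The BV Laplacian}\label{ssec-lap}
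The Laplacian contracts $\sfa$ with $\sfB$ through the kernel of the identity
operator, which has to be regularized. A \emph{cutoff} is a degree-preserving
operator on $\Omega^*(M)$ with finite rank and smooth kernel, tensored with the
identity of $\frg$. We write it as a finite sum
\[
Rw=\sum_ju_j\int_M\pair{v_j}{w},\qquad \deg u_j=p_j,\quad\deg v_j=n-p_j .
\]
Let $\de^\sfa_u$ be the derivation $\sfa\mapsto u$, $\sfB\mapsto0$, and
$\de^\sfB_v$ the derivation $\sfa\mapsto0$, $\sfB\mapsto v$. The regularized
Laplacian is the operator of ghost number one
\[
\Delta_R=\sum_j\epsilon_j\,\de^\sfB_{v_j}\de^\sfa_{u_j},\qquad
\epsilon_j=(-1)^{n+(n+1)p_j}.
\]

Let $\gamma$ be a framed imbedding with image $\Gamma$. A sequence of cutoffs
$R_m$ is \emph{split along $\gamma$} if $R_mw\to w$ in $C^\infty$ for every
$w$, and if in each term of each $R_m$ one of $u_j,v_j$ vanishes near $\Gamma$.
For a functional $F$ with values in the forms on $\ImbfM$, we define $\Delta F$
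at $\gamma$ as $\lim_m\Delta_{R_m}F$. The limit is taken for each Taylor
coefficient, and we require that it exist and be the same for all split
sequences. The quantum BV operator is
\[
\Omega=\delta-\ii\hslash\Delta .
\]

The framing provides a split sequence. Extend its first vector to a vector
field on $M$, with flow $\phi_s$. This field is nowhere tangent to $\Gamma$, so
there are $s_m\to0$ such that the companion $\Gamma_m=\phi_{s_m}(\Gamma)$ is
disjoint from $\Gamma$. For each $m$ choose finitely many functions $\chi_i$
with $\sum_i\chi_i^2=1$, each supported inside a coordinate cube, such that no
$\supp\chi_i$ meets both $\Gamma$ and $\Gamma_m$. Put
$T_mw=\sum_i\chi_i\Pi_i(\chi_iw)$, where $\Pi_i$ takes a Fourier partial sum of
the coefficients of a form in the $i$th cube. By the usual decay of Fourier
coefficients, taking enough modes ensures
\[
\|T_mw-w\|_{C^k}\le m^{-1}\|w\|_{C^{k+n+1}},\qquad k\le m .
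\]
Then $R_m=\phi_{s_m}^*T_m$ satisfies $R_mw\to w$. In each of its terms $v_j$ is
supported in some $\supp\chi_i$ and $u_j$ in $\phi_{s_m}^{-1}(\supp\chi_i)$.
These two sets do not both meet $\Gamma$.

We say that $F$ \emph{lives on the loop} if its value at each $\gamma$ depends
only on the fields in an arbitrarily small neighborhood of $\Gamma$.

\begin{Lem}\label{lem-BV}
If $F$ lives on the loop, then $\Omega(\eV F)=\eV\,QF$.
\end{Lem}

\begin{proof}
Since $V$ is even and does not depend on $\sfa$, the Leibniz rule gives
\[
\Delta_R(\eV F)=\eV\Big(\Delta_RF+\frac\ii\hslash X_RF\Big),\qquad
X_R=\sum_j\epsilon_j\,(\de^\sfB_{v_j}V)\,\de^\sfa_{u_j}.
\]
By \eqref{grad}, $\de^\sfB_{v_j}V=(-1)^{np_j}\int_M\pair{v_j}{V_\sfB}$, and
moving this past $u_j$ costs $(-1)^{p_j}$. So $X_R$ is the derivation
$\sfa\mapsto(-1)^nRV_\sfB$, $\sfB\mapsto0$.

Now let $R_m$ be split along $\gamma$. The Taylor coefficients of $V_\sfB$ are
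smooth forms and those of $F$ are continuous, so $X_{R_m}F\to(V,F)$. Moreover,
$\Delta_{R_m}F=0$ at $\gamma$, because in each term one of the two graded
commuting derivatives is in a direction that vanishes near $\Gamma$. Hence
$-\ii\hslash\Delta(\eV F)=\eV(V,F)$. By \eqref{deltaV} we also have
$\delta(\eV F)=\eV\delta F$, and the lemma follows by addition.
\end{proof}

\begin{Rem}\label{rem-formal}
The formal rules used in \cite{CCR} are $\Delta\eV=0$, $\Delta F=0$, and
$\Delta(GF)=(\Delta G)F+G\Delta F+(G,F)$ for even $G$. With \eqref{deltaV} they
give Lemma~\ref{lem-BV} at once. This lemma is all we use about $\Delta$.
\end{Rem}

\begin{Rem}
The master equations also hold. By the Bianchi identity,
$(S,S)=2\int_M\pair{\dd_\sfA\sfB}{\sfF_\sfA}=0$. In
$\Delta_RS=\sum_j\pm\int_M\pair{v_j}{\dd_{A_0}u_j+[\sfa,u_j]}$ the first part
has form degree $n+1$, and the second contains the trace of the skew operator
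$\ad_\sfa$. So $\Delta_RS=0$ for every cutoff.
\end{Rem}

\section{Generalized Wilson loops}
From now on $\rho$ is applied to all $\frg$-valued quantities and omitted from
the notation, and $\Tr_\rho$ is the matrix trace.

\subsection{Definition}
Let $\sfC$ be an odd matrix-valued form on $M$ depending on the fields. Its
pullback by the evaluation map $\ev\colon[0,1]\times\LM\to M$ decomposes as
\[
\ev^*\sfC=\xi(t)+\dd t\;c(t),
\]
where $\xi(t)$ is an odd and $c(t)$ an even form on the loop space $\LM$. The
parallel transport $H(\sfC)|_s^t$ is the solution of
\[
\de_tH(\sfC)|_s^t=H(\sfC)|_s^t\;c(t),\qquad H(\sfC)|_s^s=1 .
\]
It is constructed order by order in the fields, and it is even and invertible.
For another odd form $\sfE$, vanishing when the fields do, variation of
constants gives
\begin{equation}\label{dyson}
H(\sfC+\sfE)|_0^1=\sum_{k\ge0}\int_{\triangle_k}
H(\sfC)|_0^{t_1}\,\sfE_1\,H(\sfC)|_{t_1}^{t_2}\cdots
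\sfE_k\,H(\sfC)|_{t_k}^1 .
\end{equation}
Here $\triangle_k=\{0<t_1<\dots<t_k<1\}$, and $\sfE_i$ is the pullback of
$\sfE$ by $(t_1,\dots,t_k;\gamma)\mapsto\gamma(t_i)$. The fiber integral is
computed after moving $\dd t_1\cdots\dd t_k$ to the left. This creates no signs
in \eqref{dyson}, as the transports and the coefficients of the $\dd t_i$ are
even.

In any dimension we put
\begin{equation}\label{Uk}
\sfU_k=\int_{\triangle_k}H(\sfA)|_0^{t_1}\,\sff_1\,H(\sfA)|_{t_1}^{t_2}\cdots
\sff_k\,H(\sfA)|_{t_k}^1 .
\end{equation}
The generalized Wilson loop and its odd part are
\[
\calH=\sum_{k\ge0}\Tr_\rho\sfU_k,\qquad
\calH^o=\sum_{k\text{ odd}}\Tr_\rho\sfU_k .
\]
Both live on the loop.

\begin{Rem}
For odd $n$, \eqref{dyson} shows that $\calH=\Tr_\rho H(\sfA+\sff)|_0^1$.
Expanding instead around $A_0$, we obtain the series in $\sfa+\sff$ by which
\cite{CCR} defines the Wilson loop.

For even $n$, $\sfa$ and $\sff$ have opposite parities, and the signs in that
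series depend on the order in which the $\dd t_i$ are integrated. In
\eqref{Uk}, those belonging to $\sfa$ are integrated first. With this reading,
$\Tr_\rho\sfU_k$ reduces for $\sff=\sfB$ to the classical iterated integral
$h_{k,\rho}(A,B)$ when ghosts and antifields vanish, as required in
\cite[Section~5]{CCR}. (Using the order $\dd t_1\dd t_2\cdots$ for all factors
would change $\sfa$ into $-\sfa$ on alternate arcs and destroy gauge
invariance.)
\end{Rem}

\subsection{Transport by a flat superconnection}
Consider the odd derivation
\[
D=\dd-(-1)^nQ .
\]
It acts on functionals with values in the forms on any manifold, and it
commutes with pullbacks.

\begin{Lem}\label{lem-transport}
If $\sfC$ is odd and $D\sfC+\sfC^2=0$, then $U=H(\sfC)|_0^1$ satisfies
\[
DU=U\xi-\xi U,\qquad\text{where }\xi=\xi(0)=\xi(1).
\]
\end{Lem}

\begin{proof}
Pull the hypothesis back to $[0,1]\times\LM$, where $D$ becomes
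$D+\dd t\,\de_t$. The coefficient of $\dd t$ reads
$Dc=\de_t\xi+c\,\xi-\xi c$. For $U_t=H(\sfC)|_0^t$ we have $\de_tU_t=U_tc$, and
therefore
\[
\de_t\big((DU_t)\,U_t^{-1}\big)=U_t\,(Dc)\,U_t^{-1}
=\de_t\big(U_t\,\xi(t)\,U_t^{-1}\big).
\]
Integrating from $0$ to $1$ gives $(DU)U^{-1}=U\xi(1)U^{-1}-\xi(0)$. As the
loops are closed, $\xi(1)=\xi(0)$.
\end{proof}

Neither this proof nor \eqref{dyson} uses any commutativity of the
coefficients. Both hold when matrices are replaced by a finite-dimensional
$\mathbb Z_2$-graded associative algebra.

\section{Loop observables in any dimension}
We now define
\[
Z=\begin{cases}\eV\,\calH,&n\text{ odd},\\[2pt]
\eV\,\calH^o,&n\text{ even},\end{cases}
\]
and denote by $Z_g$ the component of ghost number $g$. The functional $Z_0$ is
the one introduced in \cite{CCR}.

\begin{Thm}
In both cases of Assumption~\ref{ass-cases} we have, on $\ImbfM$,
\[
\Omega Z_0=(-1)^n\,\dd Z_1,\qquad \dd Z_0=(-1)^n\,\Omega Z_{-1}.
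\]
So $Z_0$ is $\Omega$-closed modulo $\dd$-exact forms and $\dd$-closed modulo
$\Omega$-exact terms; that is, its class is an $H^*(\ImbfM)$-valued observable.
\end{Thm}

\begin{proof}
For odd $n$ let $\theta=1$. For even $n$ adjoin an odd element $\theta$ with
$\theta^2=1$ and $D\theta=0$, which commutes with the even and anticommutes
with the odd elements of the original algebra. In either case $\theta$ commutes
with $\sff$, and
\[
\sfC=\sfA+\theta\sff
\]
is odd.

\emph{The superconnection $\sfC$ is flat.}
Equations \eqref{square} and \eqref{Q} say that
\[
D\sfA=-\sfA^2-\sff^2,\qquad D\sfB+[\sfA,\sfB]=0 .
\]
The derivation $D+[\sfA,\ ]$ annihilates $\theta$ and $\sfB$, hence also
$\theta\sff$. Since $(\theta\sff)^2=\sff^2$, we find
\[
D\sfC=-\sfA^2-(\theta\sff)^2-\sfA\,\theta\sff-\theta\sff\,\sfA=-\sfC^2 .
\]
Lemma~\ref{lem-transport} now gives $DU=U\xi-\xi U$ for $U=H(\sfC)|_0^1$.

\emph{The trace is closed.}
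For odd $n$ we have $\calH=\Tr_\rho U$. As $U$ is even, the commutator is
traceless, and $D\calH=0$.

For even $n$, expand $U$ by \eqref{dyson} with $\sfE=\theta\sff$. The element
$\theta$ commutes with $\sff$ and $H(\sfA)$ and anticommutes with each
$\dd t_i$, so $U=\sum_k(-\theta)^k\sfU_k$. Write $U=u+\theta u'$ and
$\xi=x+\theta x'$. Then $u,x'$ are even, $u',x$ are odd, and
$\Tr_\rho u'=-\calH^o$. The coefficient of $\theta$ in $DU=U\xi-\xi U$ is
\[
-Du'=(ux'-x'u)+(u'x+xu').
\]
Both brackets are graded commutators and have trace zero. Hence $D\calH^o=0$.

\emph{Conclusion.}
Let $F=\calH$ for odd $n$ and $F=\calH^o$ for even $n$. We have shown that
$QF=(-1)^n\dd F$. Since $V$ does not depend on the loop, Lemma~\ref{lem-BV}
yields
\[
\Omega Z=\eV\,QF=(-1)^n\,\dd Z .
\]
The operator $\Omega$ raises the ghost number by one and $\dd$ preserves it.
The components of ghost number $1$ and $0$ are the two stated identities.
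\end{proof}

\begin{Rem}
For even $n$, the trace of the $\theta$-free part of $DU=U\xi-\xi U$ gives
\[
D(\calH-\calH^o)=2\sum_{k\text{ odd}}\Tr_\rho(x'\,\sfU_k),
\]
where $x'$ is $\sff$ pulled back at the base point of the loop. This is the
obstruction that excludes the even part in \cite{CCR}. It arises because the
graded commutator $[\theta,\theta]=2$ is not traceless for the ordinary trace.
\end{Rem}

\section{Conclusions}
The three families of loop observables in \cite{CCR} come from one
construction. Each is a trace of the holonomy of $\sfA+\theta\sff$, multiplied
by $\eV$, and this superconnection is flat because $\sff$ is a square root of
the gradient of $V$.

The theorem concerns the observables themselves. Whether their expectation
values are free of anomalies is a separate question, which is left open in
\cite{CCR} and is not addressed here.

\end{document}
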